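\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Undercompressive shocks and high order dissipation]{Undercompressive shocks generated by hyperviscosity and by high order schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\begin{document}

\begin{abstract}
We prove that high order dissipation does not enforce the entropy condition where genuine nonlinearity is lost. Near every inflection point of finite order of a characteristic field, hyperviscosity of any even order at least four has traveling waves which violate the Lax inequalities. For analytic scalar fluxes in any dimension, this determines exactly when all planar fronts are admissible. We obtain the same waves for a class of dissipative semi-discrete schemes of odd order, which contains the upwind discontinuous Galerkin method of every positive degree and the fifth order WENO scheme. Finally, for a superlinear non-convex flux and any $\alpha>1$, the regularization by $(-\partial_x^2)^\alpha$ misses the entropy solution of a fixed Riemann problem.
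\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the hyperviscous approximation of a system of conservation laws,
\begin{equation}\label{main}
U_t+F(U)_x=-\eps^{2k+1}(-\partial_x^2)^{k+1}U,\qquad x\in\R,
\end{equation}
where $U$ is a scalar or a vector, $F$ is smooth, $\eps>0$ is small, and $k\ge1$ is an integer. The right-hand side dissipates the $L^2$ norm, and perturbs smooth solutions only by $O(\eps^{2k+1})$. A term of this form is also the leading error of upwind numerical methods of order $2k+1$, with $\eps$ proportional to the mesh size.

For the usual viscosity, $k=0$, the limit $\eps\to0$ is well understood. In the scalar case it is the entropy solution of Kruzhkov \cite{Kr}. For strictly hyperbolic systems and data of small variation it is the solution of Bianchini and Bressan \cite{BB}. No convexity is needed in either result. A shock of the limit, with end states $U_\pm$ and speed $s$, satisfies
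\begin{equation}\label{RH}
F(U_+)-F(U_-)=s(U_+-U_-)
\end{equation}
and the condition of Oleinik and Liu. In particular, if $\lambda$ is the characteristic speed of its family, it satisfies the Lax inequalities
\begin{equation}\label{Lax}
\lambda(U_+)\le s\le\lambda(U_-).
\end{equation}

For $k\ge1$ there is no maximum principle, and in the scalar case only the quadratic entropy is known to be dissipated. The same holds for the discontinuous Galerkin (DG) method, by the cell entropy inequality of Jiang and Shu \cite{JS1}. One entropy is enough for a strictly convex flux (Panov \cite{Pa}, De Lellis-Otto-Westdickenberg \cite{DOW}), and Tadmor \cite{Ta} proved that uniformly bounded hyperviscous approximations of the Burgers equation converge to the entropy solution. Profiles of Lax shocks for fourth order dissipation go back to Kopell-Howard \cite{KH} and Mock \cite{Mo}. For difference schemes and genuinely nonlinear fields, we refer to Majda-Ralston \cite{MR}, Michelson \cite{Mi} and Benzoni-Gavage \cite{BG}.

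Without convexity, some regularizations produce \emph{undercompressive} shocks, for which $\lambda(U_-)-s$ and $\lambda(U_+)-s$ have the same strict sign. This was shown by Jacobs-McKinney-Shearer \cite{JMS} when viscosity is balanced with dispersion. The closest work to ours concerns the thin film equation, which has a cubic flux and a nonlinear fourth order diffusion. Bertozzi-M\"unch-Shearer \cite{BMS} found undercompressive waves for it, together with a loss of the Lax profiles, and Bertozzi-Shearer \cite{BS} proved their existence by shooting in a three-dimensional phase space.

For high order numerical methods the evidence is computational. Wrong limits for non-convex fluxes were reported by Hayes-LeFloch \cite{HL}, Kurganov-Petrova-Popov \cite{KPP} and Qiu-Shu \cite{QS}. LeFloch-Ranocha \cite{LR} computed nonclassical shocks for DG and spectral super-viscosity methods. Recently, Wei-Shu \cite{WS} proved the convergence of a modified DG method for strictly convex fluxes, and observed that for the Buckley-Leverett flux the outcome depends on the parameters of the method.

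These works leave open whether the phenomenon is tied to special fluxes, to large amplitudes, or to the order of the dissipation. We show that it is not: one inflection point produces undercompressive shocks of arbitrarily small amplitude, for every $k\ge1$. We know of no earlier proof that such waves exist for \eqref{main} with $k\ge2$, or for the DG and WENO schemes with the Buckley-Leverett flux.

\subsection{Main results}

\begin{definition}
Assume that $DF(U_*)$ has real spectrum, and that $\lambda(U)$ is a simple eigenvalue of $DF(U)$ near $U_*$. Let $\psi$ be the integral curve of a corresponding smooth field of eigenvectors, with $\psi(0)=U_*$. We call $U_*$ an \emph{inflection point of order $q$} if
\begin{equation}\label{infl}
\lambda(\psi(v))=\lambda(U_*)+q\beta v^{q-1}+O(|v|^q),\qquad q\ge3\text{ odd},\quad\beta\ne0.
\end{equation}
\end{definition}

For a scalar flux $f$, this says that $f''$ changes sign at a zero of finite order. Examples with $q=3$ are the flux $u^3$, the Buckley-Leverett flux $u^2/(u^2+M(1-u)^2)$ with $M>0$, and the system of elastodynamics with stress $v+v^3$.

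\begin{theorem}\label{thm_hyper}
Let $k\ge1$, and let $U_*$ be an inflection point of order $q$. There exist $\delta_0,C>0$ with the following property.

For every $0<\delta<\delta_0$, the system \eqref{main} has a smooth solution $\tilde U((x-st)/\eps)$ with speed $s=\lambda(U_*)+\beta\delta^{q-1}$. The profile $\tilde U$ is independent of $\eps$, and converges exponentially at $\pm\infty$ to states $U_\pm$ satisfying \eqref{RH}. Moreover $\sup|\tilde U-U_*|\le C\delta$, $|U_+-U_-|\ge\delta/C$, and
\begin{equation}\label{under}
\beta\big(\lambda(U_-)-s\big)>0,\qquad\beta\big(\lambda(U_+)-s\big)>0.
\end{equation}
In particular, \eqref{Lax} fails.
\end{theorem}

\begin{remark}\label{rem_lim}
These solutions are bounded in $L^\infty$ and in total variation, uniformly in $\eps$. At all times they are $O(\eps)$-close in $L^1$ to the inadmissible shock $(U_-,U_+,s)$. Thus their initial data converge strongly to a Riemann datum, but their limit is not the entropy solution of that Riemann problem.
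\end{remark}

For analytic scalar fluxes we obtain a complete classification. A \emph{planar front} is a smooth solution $\tilde u((x\cdot\nu-st)/\eps)$, $|\nu|=1$, where $\tilde u$ has distinct finite limits at $\pm\infty$. It is \emph{admissible} if its limit as $\eps\to0$ is an entropy solution.

\begin{corollary}\label{cor}
Let $k,d\ge1$ and let $f:\R\to\R^d$ be real analytic. All planar fronts of
\[
u_t+\operatorname{div}f(u)=-\eps^{2k+1}(-\Delta)^{k+1}u
\]
are admissible if and only if $f(u)=b_0+b_1u+b_2\,g(u)$ for some $b_0,b_1,b_2\in\R^d$ and some convex function $g:\R\to\R$.
\end{corollary}

For instance, the flux $(u^2,u^4)$ has inadmissible fronts, although both of its components are convex.

The next result concerns fixed initial data, and dissipation of any real order:
\begin{equation}\label{frac}
u_t+f(u)_x=-\eps^{2\alpha-1}(-\partial_x^2)^{\alpha}u.
\end{equation}
We assume that the smooth scalar flux $f$ differs by an affine function from a function $g$ such that, for some $u_1<u_*<u_2$,
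\begin{equation}\label{double}
g\ge0,\qquad g(u_1)=g(u_2)=0<g(u_*),\qquad\liminf_{|u|\to\infty}\frac{g(u)}{|u|}>0.
\end{equation}
Every non-convex flux with $f(u)/|u|\to+\infty$ as $|u|\to\infty$ has this property: subtract the tangent to its convex envelope at a point where the two functions differ.

\begin{theorem}\label{thm_riem}
Assume \eqref{double} and $\alpha>1$. Let $u_L\le u_1$ and $u_R\ge u_2$, and let $\bar u$ be the entropy solution of $u_t+f(u)_x=0$ with Riemann data $(u_L,u_R)$. There exist $c,C>0$, depending only on $f,\alpha,u_L,u_R$, with the following property.

For any $\eps,T>0$, any bounded mild solution $u^\eps$ of \eqref{frac} with $u^\eps-\bar u\in C([0,T];L^1(\R))$, and any $t\le T$,
\begin{equation}\label{lower}
\|u^\eps(t)-\bar u(t)\|_{L^1}\ge ct-C\eps-\|u^\eps(0)-\bar u(0)\|_{L^1}.
\end{equation}
\end{theorem}

\begin{remark}
One may take $u^\eps(0)=\bar u(0)$. If $f$ is globally Lipschitz, the solution exists for all times, by the contraction principle in Duhamel's formula. The condition $\alpha>1$ is sharp, since for $1/2<\alpha\le1$ the solutions converge to the entropy solution (see \cite{Kr} and Droniou \cite{Dr}).
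\end{remark}

\subsection{High order schemes}
Let $f$ be a smooth scalar flux with an inflection point $u_*$ of order $q$, and assume that $a:=f'(u_*)\ne0$. We consider a semi-discrete scheme on a uniform mesh of size $h$,
\begin{equation}\label{scheme}
h\,\frac{dU_j}{dt}=\cA(U_{j-J},\dots,U_{j+J}),\qquad U_j\in\R^m,\quad j\in\mathbb Z.
\end{equation}
The constant state $u$ is represented by $ue$ for a fixed vector $e\in\R^m$, and the cell average by a linear form $\pi$ with $\pi e=1$. The map $\cA$ is smooth near $(u_*e,\dots,u_*e)$, where we make three assumptions.

\begin{itemize}
\item[(S1)] The scheme is consistent and conservative: $\cA(ue,\dots,ue)=0$, and there is a smooth function $\Phi$ such that $\Phi(ue,\dots,ue)=f(u)$ and
\[
\pi\cA(U_{-J},\dots,U_J)=\Phi(U_{-J},\dots,U_{J-1})-\Phi(U_{-J+1},\dots,U_J).
\]
\item[(S2)] Like those of $f$, the derivatives of $\cA$ and $\Phi$ of orders $2,\dots,q-1$ vanish at the constant state $u_*$.
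\item[(S3)] Let $A_j=\partial_{U_j}\cA(u_*e,\dots,u_*e)$, and define
\[
\Delta(\omega)=a\omega I+\sum_{|j|\le J}\exp(j\omega)A_j,\qquad\omega\in\mathbb C.
\]
The kernel of $\Delta(0)$ is spanned by $e$. The function $\det\Delta$ has a zero of order $2k+2$ at the origin, with $k\ge1$, and no other zero on $i\R$.
\end{itemize}
Condition (S3) is the form in which we use that the linearized scheme is dissipative and propagates waves with order of accuracy $2k+1$.

\begin{theorem}\label{thm_scheme}
Assume {\rm(S1)--(S3)}. For every small $\delta>0$, the scheme \eqref{scheme} has an exact solution $U_j(t)=\tilde U(j-st/h)$ with speed $s=a+\beta\delta^{q-1}$. The profile $\tilde U$ is independent of $h$, and converges exponentially at $\pm\infty$ to $u_\pm e$. The states $u_\pm=u_*+O(\delta)$ are distinct, and they satisfy \eqref{RH} and \eqref{under} with $F=f$ and $\lambda=f'$.
\end{theorem}

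Hence the conclusions of Remark \ref{rem_lim} hold as $h\to0$. The theorem applies to two standard methods, whose definitions are recalled in Appendix \ref{app}.

\begin{lemma}\label{lem_ex}
The upwind DG method of any degree $k\ge1$ satisfies {\rm(S1)--(S3)}. If $q=3$, so does the upwind fifth order WENO scheme of \cite{JS2} with a fixed positive parameter in its weights, with $k=2$.
\end{lemma}

\begin{remark}
We do not prove that the waves of Theorems \ref{thm_hyper} and \ref{thm_scheme} are unique or stable. Their initial data depend on $\eps$ or $h$, and we obtain failure for fixed data only under \eqref{double}. Time discretizations and non-smooth limiters are not considered.
\end{remark}

\noindent{\bf Notations.} We write $N=2k+1$. The open ball of radius $\rho$ centered at $Y$ is $B(Y,\rho)$, and $B_\rho=B(0,\rho)$. The values of the positive constants $c$ and $C$ may change within a proof.

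\subsection{Ideas of the proof}
Theorems \ref{thm_hyper} and \ref{thm_scheme} are proved together, in three steps.

\vskip0.2cm
\noindent{\it Step 1}: A wave of amplitude $\delta$ near an inflection point has width $\delta^{-(q-1)/N}$. At this scale the profile equation reduces, on an invariant manifold, to a small perturbation of
\begin{equation}\label{model}
(-1)^ky^{(N)}=p_\theta(y),\qquad p_\theta(y):=y^q-y-\theta.
\end{equation}
The parameter $\theta$ is the constant of integration. Reductions of this kind were used for genuinely nonlinear fields in \cite{KH,MR,Mi,BG}. If $p_\theta$ has three roots $e_1<e_2<e_3$, the Lax profiles end at $e_2$, and the undercompressive profiles join $e_1$ and $e_3$.

\vskip0.2cm
\noindent{\it Step 2}: When two roots merge, $p_\theta$ has one simple root $\bar e$, and $(y-\bar e)p_\theta(y)\ge0$. For $k\ge1$, the integral of $(y-\bar e)y^{(N)}$ along any profile is zero. Therefore the sonic shock has no profile. This step is what distinguishes hyperviscosity from the usual viscosity.

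\vskip0.2cm
\noindent{\it Step 3}: A Lax profile from $e_3$ to $e_2$ is created when these two roots separate. By Step 2 it has disappeared before $e_2$ reaches $e_1$. The Conley index shows that it can only disappear if an undercompressive profile exists for some intermediate $\theta$. This is the mechanism observed for thin films in \cite{BMS}. Our argument needs no transversality, works in every dimension $N$, and applies to the perturbations of Step 1. It is the content of Proposition \ref{prop_main}.

\vskip0.2cm
Theorem \ref{thm_riem} is a time-dependent counterpart of Step 2. We integrate the solution against a weight of large width $\ell$, placed at a point that depends on the solution. Weights that follow a shock through such a shift are used with the relative entropy by Kang and Vasseur \cite{KV}; our functional is linear instead. The dissipation changes it at the rate $O(\ell^{1-2\alpha})$. The flux decreases it at a rate at least $c/\ell$, because the solution has to pass through the states where $g>0$. The second effect dominates when $\alpha>1$, and it is absent for the entropy solution.

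Section \ref{sec_pre} contains the study of \eqref{model} and the tools that we quote. Section \ref{sec_tw} is devoted to traveling waves, and Section \ref{sec_riem} to the Riemann problem.

\section{Preliminaries}\label{sec_pre}

\subsection{The model equation}
We denote by $\zeta$ the variable in \eqref{model}, and write this equation as
\[
Y'=V_\theta(Y),\qquad V_\theta(Y)=\big(Y_2,\dots,Y_N,(-1)^kp_\theta(Y_1)\big).
\]
The real zeros of $p_\theta'$ are $\pm y_c$, with $y_c=q^{-1/(q-1)}$. Let $\theta_c=y_c-y_c^q\in(0,1)$. For $|\theta|<\theta_c$ the polynomial $p_\theta$ has three real roots $e_1(\theta)<e_2(\theta)<e_3(\theta)$, and
\begin{equation}\label{signs}
p_\theta'(e_1)>0,\qquad p_\theta'(e_2)<0,\qquad p_\theta'(e_3)>0.
\end{equation}
The roots $e_2,e_3$ merge at $\theta=-\theta_c$, and $e_1,e_2$ merge at $\theta=\theta_c$. For $|\theta|>\theta_c$ there is one real root.

We set $E_i(\theta)=(e_i(\theta),0,\dots,0)$. The eigenvalues of $DV_\theta(E_i)$ solve $\omega^N=(-1)^kp_\theta'(e_i)$. Since $N$ is odd, the three equilibria are hyperbolic for $|\theta|<\theta_c$. With $P_\theta(y)=\int_0^yp_\theta$, we also have
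\begin{equation}\label{order}
P_\theta(e_2)>\max\{P_\theta(e_1),P_\theta(e_3)\},\qquad|\theta|<\theta_c.
\end{equation}

\begin{lemma}\label{lem_model}
The solutions of \eqref{model} which are defined and bounded on $\R$ have the following properties.

1) A non-constant one converges at $\pm\infty$ to roots $y_\pm$ of $p_\theta$ with $P_\theta(y_-)<P_\theta(y_+)$, and its derivatives tend to zero.

2) There exists $R>0$ such that, for $|\theta|\le1$, all their orbits lie in $B_{R-1}$.

3) For $\theta=\pm\theta_c$, all of them are constant.
\end{lemma}

\begin{proof}
$\bullet$ {\it Proof of 1).} Define
\[
L_\theta=P_\theta(y)+\sum_{i=1}^k(-1)^{k+i}y^{(i)}y^{(N-i)},
\]
which is a function of $Y=(y,\dots,y^{(N-1)})$. Multiplying \eqref{model} by $y'$ gives
\begin{equation}\label{lyap}
\frac{d}{d\zeta}L_\theta=|y^{(k+1)}|^2.
\end{equation}
If $y^{(k+1)}$ vanishes on an interval, then $p_\theta(y)=0$ there, and $y$ is constant. Hence $L_\theta$ is strictly increasing on every non-constant orbit. If $y$ is bounded, so is $y^{(N)}$, and so is $Y$ by interpolation. The two limit sets of the orbit are connected and invariant, and $L_\theta$ is constant on each. So each of them is a single equilibrium, and 1) follows.

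$\bullet$ {\it Proof of 2).} By interpolation, it is enough to bound $y$. Suppose that there are bounded solutions $y_n$, with $|\theta_n|\le1$ and $M_n=\sup|y_n|\to\infty$. Choose $\zeta_n$ with $|y_n(\zeta_n)|\ge M_n/2$. The functions
\[
M_n^{-1}y_n\big(\zeta_n+M_n^{-(q-1)/N}\zeta\big)
\]
are bounded in $C^{N+1}(\R)$. A subsequence converges locally to a nonzero bounded solution of $(-1)^ky^{(N)}=y^q$. The proof of 1) applies to this equation, whose only equilibrium is $0$. This is a contradiction.

$\bullet$ {\it Proof of 3).} Let $\bar e$ be the simple real root of $p_\theta$. Then $(y-\bar e)p_\theta(y)\ge0$, with equality only at the two real roots. We use the identity
\[
(y-\bar e)y^{(2k+1)}=\frac{d}{d\zeta}\Big[(y-\bar e)y^{(2k)}+\sum_{i=1}^{k-1}(-1)^iy^{(i)}y^{(2k-i)}+\frac{(-1)^k}2|y^{(k)}|^2\Big].
\]
Since $k\ge1$, each term in the bracket contains a derivative of $y$, and so tends to zero at $\pm\infty$ by 1). Therefore
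\[
\int_\R(y-\bar e)\,p_\theta(y)\,d\zeta=0.
\]
Hence $p_\theta(y)\equiv0$, and $y$ is constant.
\end{proof}

The constant $R$ is fixed from now on.

\subsection{Results from dynamical systems}\label{sec_tools}
We use three standard results.

\vskip0.2cm
\noindent{\bf The Conley index} \cite{Co}. For a compact set $\cN$ and a $C^1$ vector field $V$ defined near $\cN$, let $\Inv(\cN,V)$ be the union of the complete orbits contained in $\cN$. By Ascoli's theorem, an open set containing $\Inv(\cN,V)$ also contains $\Inv(\cN,V')$ for all $V'$ close to $V$. The set $\cN$ is \emph{isolating} if $\Inv(\cN,V)$ lies in its interior. In this case $\Inv(\cN,V)$ has an index, a pointed homotopy type which does not depend on the isolating set. It has the following properties.
\begin{itemize}
\item[(C1)] The index is constant along a continuous path of vector fields for which $\cN$ remains isolating.
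\item[(C2)] The index of the empty set is trivial. The index of a set made of two hyperbolic equilibria is a wedge of two spheres, which is not trivial.
\end{itemize}

\noindent{\bf Slow manifolds} \cite{Fe}. Consider a smooth system $X'=H_1(X,Z)$, $\kappa Z'=H_2(X,Z)$. Suppose that $H_2$ vanishes on a smooth graph $Z=\Psi_0(X)$ over a neighborhood of a compact set, and that $D_ZH_2$ has no eigenvalue in $i\R$ on this graph. Then for small $|\kappa|\neq0$ there is a locally invariant graph $Z=\Psi(X,\kappa)$ over the compact set, where $\Psi$ is $C^2$ up to $\kappa=0$ and $\Psi(\cdot,0)=\Psi_0$.

\vskip0.2cm
\noindent{\bf Center manifolds for equations of mixed type} \cite{HV}. Consider
\begin{equation}\label{mfde}
U'(\xi)=\mathcal F\big(U(\xi-J),\dots,U(\xi+J);\mu\big),
\end{equation}
where $\mathcal F$ is smooth and $\mathcal F(0;\mu)=0$. The parameter is treated as an unknown with $\mu'=0$. Suppose that, for the linearization at $U=0$ and $\mu=0$, the only characteristic root in $i\R$ is $0$, with multiplicity $n$. The polynomial solutions of the linearized equation form a space of dimension $n$. Let $\chi_1,\dots,\chi_n$ be a basis of this space, and let $D$ be the matrix of $d/d\xi$ in it. Then there exist maps $W(z,\mu)\in C([-J,J];\R^m)$ and $\cR(z,\mu)\in\R^n$, defined near $0\in\R^n\times\R$ and of any prescribed finite smoothness, with the following properties.
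\begin{itemize}
\item[(M1)] If $z$ is a small solution of
\begin{equation}\label{reduced}
z'=Dz+\cR(z,\mu)
\end{equation}
on an interval, then $W(z(\xi),\mu)=U(\xi+\cdot)$, where $U$ solves \eqref{mfde} on that interval.
\item[(M2)] Every uniformly small solution of \eqref{mfde} on $\R$ is obtained in this way, and $\sum z_i(\xi)\chi_i$ is the spectral projection of $U(\xi+\cdot)$.
\item[(M3)] If $\mathcal F(\cdot\,;0)$ is linear up to $O(|U|^q)$, then $W(z,0)=\sum z_i\chi_i+O(|z|^q)$ and $\cR(z,0)=O(|z|^q)$.
\end{itemize}
Property (M3) is usually stated for $q=2$, and the general case is read off from the construction. Indeed, $W(z,0)$ is the restriction to $[-J,J]$ of the solution of $U=\sum z_i\chi_i+\mathcal K\mathcal Q(U)$. Here $\mathcal Q$ is the truncated nonlinearity, and $\mathcal K$ is linear and bounded for the norms $\|U\|_\eta=\sup e^{-\eta|\xi|}|U(\xi)|$ with $\eta>0$ small. One has $\|\mathcal Q(U)\|_{q\eta}\le C\|U\|_\eta^q\le C|z|^q$, and $\cR(z,0)$ is a bounded linear function of $\mathcal Q(U)$.

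\subsection{Estimates on some kernels}
This subsection is used only in Section \ref{sec_riem}. For $\alpha>1$, let
\[
\varphi(x)=c_\alpha(1+x^2)^{-\alpha},\qquad\int_\R\varphi=1,\qquad\varphi_\ell(x)=\ell^{-1}\varphi(x/\ell).
\]
This weight has a finite first moment. It satisfies $|\varphi^{(i)}|\le C_i\varphi$, $\varphi*\varphi\le C\varphi$, and $\varphi(x+y)\le C\varphi(x)$ for $|y|\le1$. Let $\Gamma_\sigma$ be the kernel of $\exp(-\sigma(-\partial_x^2)^\alpha)$. Let $\mathcal T$ be the Fourier multiplier with symbol $|\xi|^{2\alpha}/(i\xi)$, so that $\partial_x\mathcal T=(-\partial_x^2)^\alpha$. We fix $\gamma\in(0,1)$ such that
\[
b:=\frac{2+\gamma}{2\alpha}<1.
\]

\begin{lemma}\label{lem_ker}
For $\ell\ge1$, $0<\sigma\le1$, $|y|\le1$ and $x\in\R$,
\begin{align}
&|\mathcal T\varphi_\ell|+\ell\,|\partial_x\mathcal T\varphi_\ell|\le C\ell^{1-2\alpha}\varphi_\ell,\label{k1}\\
&|\Gamma_\sigma(x+y)-\Gamma_\sigma(x)|\le C|y|\,\sigma^{-1/\alpha}\varphi(x),\label{k2}\\
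&|\partial_x\Gamma_\sigma(x+y)-\partial_x\Gamma_\sigma(x)|\le C|y|^\gamma\sigma^{-b}\varphi(x).\label{k3}
\end{align}
\end{lemma}

\begin{proof}
By scaling, it suffices to prove \eqref{k1} for $\ell=1$. The kernel of $\mathcal T$ is a homogeneous distribution of degree $-2\alpha$. It is therefore the sum of a distribution supported in $(-1,1)$ and of a function bounded by $C\varphi$. Convolving either part with $\varphi$ or $\varphi'$ gives a function bounded by $C\varphi$, by the properties of $\varphi$ listed above.

The kernel $\Gamma_1$ and its derivatives have the classical decay $O((1+|x|)^{-1-2\alpha})$. By scaling, $|\partial_x^i\Gamma_\sigma|\le C_i\sigma^{-(1+i)/(2\alpha)}\varphi$ for $\sigma\le1$. The case $i=1$ gives \eqref{k2}. The cases $i=1,2$ bound the left-hand side of \eqref{k3} by $C\sigma^{-1/\alpha}\min\{1,|y|\sigma^{-1/(2\alpha)}\}\varphi(x)$, which implies \eqref{k3}.
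\end{proof}

\section{Proof of Theorems \ref{thm_hyper} and \ref{thm_scheme}}\label{sec_tw}

\subsection{The main proposition}
Given $\theta_0\in(0,\theta_c)$, we consider vector fields $V^\delta_\theta(Y)$, of class $C^1$ in $(Y,\theta)$, such that
\begin{equation}\label{close}
\sup_{|\theta|\le\theta_0}\|V_\theta^\delta-V_\theta\|_{C^1(\overline B_{R+1})}\longrightarrow0\qquad\text{as }\delta\to0.
\end{equation}
For small $\delta$, the field $V^\delta_\theta$ has a unique equilibrium $E_i^\delta(\theta)$ near $E_i(\theta)$. It is hyperbolic, it is continuous in $\theta$, and it tends to $E_i(\theta)$ uniformly as $\delta\to0$.

\begin{proposition}\label{prop_main}
There exists $\theta_0\in(0,\theta_c)$, depending only on $k$ and $q$, with the following property. If \eqref{close} holds and $\delta$ is small enough, then for some $\theta\in[-\theta_0,\theta_0]$ the field $V^\delta_\theta$ has an orbit in $\overline B_R$ which connects $E^\delta_1(\theta)$ and $E_3^\delta(\theta)$, in one direction or the other.
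\end{proposition}

We deduce the two theorems and the corollary first. The proposition is proved in Sections \ref{sec_pert} and \ref{sec_prop}.

\subsection{Proof of Theorem \ref{thm_hyper} from Proposition \ref{prop_main}}
After a translation and a Galilean change of variables, we may assume that $U_*=0$, $F(0)=0$ and $\lambda(0)=0$. Let $A=DF(0)$ and $r_*=\psi'(0)$. Let $l$ be the left null vector of $A$ with $l\cdot r_*=1$. The space $l^\perp$ is invariant under $A$, and the eigenvalues of $A$ on it are real and nonzero. We reparametrize $\psi$ so that $l\cdot\psi(v)=v$, which does not change $\beta$. Then $\psi(v)=vr_*+v^2\psi_2(v)$, where $\psi_2$ is smooth with values in $l^\perp$. Since $(F\circ\psi)'=\lambda(\psi)\psi'$, the condition \eqref{infl} gives
\begin{equation}\label{Fpsi}
F(\psi(v))=\beta v^qr_*+O(|v|^{q+1}).
\end{equation}

Let $s=\beta\delta^{q-1}$. Any solution on $\R$ of
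\begin{equation}\label{profile}
(-1)^k\tilde U^{(N)}=F(\tilde U)-s\tilde U-\beta\delta^q\theta r_*
\end{equation}
is the profile of a traveling wave of \eqref{main} with speed $s$. As $N$ is odd, we can define a real number $\kappa$ by $\kappa^N=\beta\delta^{q-1}$. We set
\[
\tilde U(\xi)=\psi(\delta y(\zeta))+\delta^qw(\zeta),\qquad\zeta=\kappa\xi,\quad w\in l^\perp.
\]
Using \eqref{Fpsi} and dividing by $\delta^q$, we write \eqref{profile} as
\[
(-1)^k\Big[\beta y^{(N)}r_*+\beta\delta\big(y^2\psi_2(\delta y)\big)^{(N)}+\kappa^Nw^{(N)}\Big]=\beta p_\theta(y)r_*+Aw+\delta h_0(y,w,\delta).
\]
Here and below, the functions $h_i$ are smooth up to $\delta=0$. We take the component along $r_*$, and use it to eliminate $y^{(N)}$ from the component in $l^\perp$. With
\[
Y=(y,\dots,y^{(N-1)}),\qquad Z=(w,\kappa w',\dots,\kappa^{N-1}w^{(N-1)}),
\]
we obtain the equivalent system
\begin{equation}\label{fastslow}
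Y'=V_\theta(Y)+\delta h_1(Y,Z,\delta),\qquad\kappa Z'=BZ+\delta h_2(Y,Z,\theta,\delta).
\end{equation}
The eigenvalues $\omega$ of the matrix $B$ are such that $(-1)^k\omega^N$ is an eigenvalue of $A$ on $l^\perp$. None of them lies in $i\R$.

We regard $X=(Y,\theta,\delta)$ as the slow variable, and $\kappa$ as an independent parameter. By the implicit function theorem, $BZ+\delta h_2$ vanishes on a graph $Z=O(\delta)$ over $Y\in\overline B_{R+2}$, $|\theta|\le1$ and $|\delta|$ small. The slow manifold theorem then gives a locally invariant graph $Z=\Psi(Y,\theta,\delta,\kappa)$, with $\Psi$ bounded in $C^1$. On this graph,
\[
Y'=V^\delta_\theta(Y):=V_\theta(Y)+\delta h_1(Y,\Psi,\delta),
\]
and \eqref{close} holds. In the scalar case there is no variable $Z$, and this reduction is not needed.

Proposition \ref{prop_main} provides an orbit in $\overline B_R$ between the hyperbolic equilibria $E_1^\delta(\theta)$ and $E^\delta_3(\theta)$. The corresponding profile is $O(\delta)$, and converges exponentially to
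\[
U_\pm=\psi(\delta y_\pm)+O(\delta^q),\qquad\{y_-,y_+\}=\{e_1(\theta)+o(1),\,e_3(\theta)+o(1)\}.
\]
In particular $|U_+-U_-|\ge\delta/C$. The right-hand side of \eqref{profile} vanishes at both states, which gives \eqref{RH}. Finally, by \eqref{infl},
\begin{equation}\label{speeds}
\lambda(U_\pm)-s=\beta\delta^{q-1}\big(p_\theta'(y_\pm)+O(\delta)\big).
\end{equation}
The inequalities \eqref{signs} are uniform for $|\theta|\le\theta_0$, so \eqref{under} follows.\qed

\subsection{Proof of Corollary \ref{cor}}
The planar fronts in the direction $\nu$ are the traveling waves of \eqref{main} with the scalar flux $F=\nu\cdot f$.

Suppose that $f$ does not have the stated form. Then $f''$ takes two nonzero values which are not positive multiples of each other. Hence there is a unit vector $\nu$ such that $\nu\cdot f''$ takes both signs. Being analytic, this function has a zero of finite odd order. Theorem \ref{thm_hyper} gives an inadmissible front.

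Conversely, if $f$ has the stated form, then $F=\nu\cdot f$ is convex or concave. A front satisfies $(-1)^k\tilde u^{(N)}=F(\tilde u)-s\tilde u-c_0$ for some constant $c_0$. The right-hand side has limits at $\pm\infty$, which vanish because $\tilde u$ is bounded. By interpolation, the derivatives of $\tilde u$ tend to zero. The computation \eqref{lyap} gives
\[
\int_{u_-}^{u_+}\big(F(u)-su-c_0\big)\,du=\int_\R|\tilde u^{(k+1)}|^2>0,
\]
and the integrand on the left vanishes at $u_\pm$. Therefore $u_->u_+$ if $F$ is convex, and $u_-<u_+$ if $F$ is concave. This is the entropy condition.\qed

\subsection{Proof of Theorem \ref{thm_scheme} from Proposition \ref{prop_main}}
We may assume that $u_*=0$ and $f(0)=0$, so that $f(u)=au+\beta u^q+O(|u|^{q+1})$. Let $s=a+\mu$. The profile equation is
\begin{equation}\label{dprofile}
-sU'(\xi)=\cA\big(U(\xi-J),\dots,U(\xi+J)\big).
\end{equation}
Since $a\ne0$, it has the form \eqref{mfde}, with characteristic matrix $\Delta/a$.

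\vskip0.2cm
\noindent{\it Step 1: Reduction.} By (S3), the space of polynomial solutions of the linearized equation has dimension $n=2k+2=N+1$. On this space $d/d\xi$ is nilpotent, and its kernel is spanned by $e$. So we can choose a basis with $\chi_1=e$ and $\chi_i'=\chi_{i-1}$. Then $Dz=(z_2,\dots,z_n,0)$. We take $W$ and $\cR$ of class $C^{q+2}$. The constants $ue$ solve \eqref{dprofile}, so (M2) gives
\begin{equation}\label{const}
W((u,0,\dots,0),\mu)=ue,\qquad\cR((u,0,\dots,0),\mu)=0.
\end{equation}

By (S1), the quantity
\[
\int_{\xi-1}^{\xi}\Phi\big(U(\sigma-J+1),\dots,U(\sigma+J)\big)\,d\sigma-s\,\pi U(\xi)
\]
is constant along the solutions of \eqref{dprofile}. It is a smooth functional of $U(\xi+\cdot)\in C([-J,J];\R^m)$. Composing it with $W$, we obtain a first integral $\cI(z,\mu)$ of \eqref{reduced}, and
\begin{equation}\label{Iconst}
\cI((u,0,\dots,0),\mu)=f(u)-su.
\end{equation}
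By (S2) and (M3), $\cI(z,0)$ is linear up to $O(|z|^q)$. Its linear part is a first integral of $z'=Dz$. Hence it equals $-c_1z_n$ for some $c_1\in\R$.

\vskip0.2cm
\noindent{\it Step 2: Scaling.} Let $G$ be either a component of $\cR$, or the function
\[
\cI(z,\mu)+c_1z_n-f(z_1)+sz_1.
\]
By \eqref{const} and \eqref{Iconst}, $G$ vanishes when $z_2=\dots=z_n=0$. Moreover $G(z,0)=O(|z|^q)$. Taylor's formula gives $G=\sum_{i\ge2}z_iG_i(z,\mu)$, where
\[
|G_i|\le C(|\mu|+|z|^{q-1}),\qquad|\nabla_zG_i|\le C(|\mu|+|z|^{q-2}).
\]
For a constant $c_2\ne0$ to be chosen, we set
\[
\mu=\beta\delta^{q-1},\qquad\kappa^N=c_2\beta\delta^{q-1},\qquad z_i(\xi)=\delta\kappa^{i-1}Y_i(\kappa\xi)\quad(1\le i\le n).
\]
As a function of $(Y_1,\dots,Y_n)$, $G$ is then $O(\delta^q|\kappa|)$ in $C^1$ on bounded sets. Therefore \eqref{reduced} and its first integral become
\begin{align}
&Y_i'=Y_{i+1}+O(|\kappa|^{n-i})\quad(1\le i\le N),\qquad Y_n'=O(1),\label{s1}\\
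&\frac{\cI}{\beta\delta^q}=Y_1^q-Y_1-c_1c_2Y_n+O(|\kappa|+\delta).\label{s2}
\end{align}
All the remainders are measured in $C^1$ on bounded sets.

We claim that $c_1\ne0$. Otherwise, we differentiate \eqref{s2} along the field \eqref{s1} and let $\delta\to0$. This gives $(qY_1^{q-1}-1)Y_2=0$ for all $Y_1,Y_2$, which is absurd. We can thus choose $c_2=(-1)^k/c_1$.

\vskip0.2cm
\noindent{\it Step 3: Conclusion.} By \eqref{s2} and the implicit function theorem, the level set $\{\cI=\beta\delta^q\theta\}$ contains a locally invariant graph
\[
Y_n=(-1)^kp_\theta(Y_1)+o(1),\qquad(Y_1,\dots,Y_N)\in\overline B_{R+2},\quad|\theta|\le1,
\]
where the remainder tends to zero in $C^1$. By \eqref{s1}, the vector field $V_\theta^\delta$ induced on this graph satisfies \eqref{close}.

By \eqref{const} and \eqref{Iconst}, the point $(y,0,\dots,0)$ is an equilibrium of $V^\delta_\theta$ whenever $f(\delta y)-s\delta y=\beta\delta^q\theta$. This equation reads $p_\theta(y)+O(\delta)=0$, and has a root near each $e_i(\theta)$. Hence the equilibria $E_i^\delta(\theta)$ are of this form, and they correspond to the constant solutions $\delta ye$.

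Proposition \ref{prop_main} and (M1) now give a solution of \eqref{dprofile} on $\R$ which converges exponentially to $u_\pm e$. Here $u_\pm=\delta y_\pm$, and $y_\pm$ are close to the two outer roots of $p_\theta$. We have $f(u_\pm)-su_\pm=\beta\delta^q\theta$, which gives \eqref{RH}. As before, \eqref{under} follows from \eqref{speeds}.\qed

\subsection{Bounded orbits of the perturbed fields}\label{sec_pert}
The fields $V^\delta_\theta$ do not come with a Lyapunov function. The next lemma shows that they keep the structure found in Lemma \ref{lem_model}.

Fix $\theta_0<\theta_c$ and assume \eqref{close}. By hyperbolicity and compactness, there is $r\in(0,1/4)$ with the following properties, for $|\theta|\le\theta_0$ and $\delta$ small. The three closed balls $\overline B(E_i(\theta),2r)$ are disjoint. A half-orbit of $V^\delta_\theta$ contained in the $i$-th ball converges to $E_i^\delta(\theta)$. The only complete orbit contained in it is $E_i^\delta(\theta)$.

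\begin{lemma}\label{lem_morse}
For $\delta$ small and $|\theta|\le\theta_0$, the set $\overline B_R$ is isolating for $V^\delta_\theta$. Every non-constant complete orbit in $\overline B_R$ goes from some $E_i^\delta(\theta)$ to some $E_j^\delta(\theta)$, with $P_\theta(e_i)<P_\theta(e_j)$.
\end{lemma}

\begin{proof}
The first statement follows from part 2) of Lemma \ref{lem_model}, the upper semicontinuity of $\Inv$, and compactness in $\theta$.

Let $\phi^\theta_\zeta$ be the flow of $V_\theta$. Choose $\tau>0$ such that it is defined on $\overline B_{R+1}$ for $0\le\zeta\le\tau$ and $|\theta|\le\theta_0$, and set
\[
\bar L_\theta(Y)=\frac1\tau\int_0^\tau L_\theta(\phi_\zeta^\theta Y)\,d\zeta.
\]
Then $\bar L_\theta(E_i)=P_\theta(e_i)$. Moreover,
\[
\nabla\bar L_\theta\cdot V_\theta=\frac1\tau\big(L_\theta\circ\phi^\theta_\tau-L_\theta\big)
\]
is positive except at the equilibria. Let $\Omega_\rho=\bigcup_iB(E_i(\theta),\rho)$. Let $m(\rho)>0$ be the minimum of $\nabla\bar L_\theta\cdot V_\theta$ over $|\theta|\le\theta_0$ and $Y\in\overline B_R\setminus\Omega_\rho$. Let $M$ be a bound for $|V^\delta_\theta|$ on $\overline B_R$, valid for all small $\delta$. We choose $r'<r$ such that
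\[
|\bar L_\theta-P_\theta(e_i)|\le\frac{r\,m(r)}{8M}\qquad\text{on }\overline B(E_i(\theta),r').
\]
For $\delta$ small, we have
\begin{equation}\label{incr}
\nabla\bar L_\theta\cdot V^\delta_\theta\ge\tfrac12m(\rho)\quad\text{on }\overline B_R\setminus\Omega_\rho,\qquad\rho\in\{r,r'\}.
\end{equation}

Consider a complete orbit in $\overline B_R$. Since $\bar L_\theta$ is bounded, \eqref{incr} shows that it meets $\Omega_{r'}$ at arbitrarily large positive and negative times. We call \emph{excursion} a maximal arc of the orbit outside $\Omega_{r'}$ which is not contained in $\Omega_{2r}$. An excursion spends a time at least $r/M$ outside $\Omega_r$. By \eqref{incr}, it increases $\bar L_\theta$ by at least $r\,m(r)/(2M)$. So, if it starts near $E_i$ and ends near $E_j$, then $P_\theta(e_i)<P_\theta(e_j)$.

Between two consecutive excursions, the orbit stays in one ball of radius $2r$. Hence there are at most two excursions, and both ends of the orbit converge to equilibria. If there is no excursion, the orbit is an equilibrium. Otherwise $P_\theta$ is strictly larger at the final equilibrium than at the initial one.
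\end{proof}

\subsection{Proof of Proposition \ref{prop_main}}\label{sec_prop}
We proceed in three steps.

\vskip0.2cm
\noindent{\it Step 1: Choice of $\theta_0$.} By part 3) of Lemma \ref{lem_model}, the set $\Inv(\overline B_R,V_{\pm\theta_c})$ consists of two equilibria, given by the simple root and by the double root. Let $O^\pm_s$ and $O^\pm_d$ be disjoint closed balls in $B_R$ centered at these two points. There is $\eta>0$ such that
\begin{equation}\label{split}
\Inv(\overline B_R,V)\subset\operatorname{int}O_s^\pm\cup\operatorname{int}O^\pm_d\qquad\text{if }\|V-V_{\pm\theta_c}\|_{C^1(\overline B_{R+1})}\le\eta.
\end{equation}
In particular, $O_d^-$ is isolating for every field in the convex set $\{\|V-V_{-\theta_c}\|_{C^1}\le\eta\}$. This set contains $V_\theta$ for $\theta$ slightly below $-\theta_c$. Such a field has only one equilibrium, which lies in $O_s^-$. So $\Inv(O_d^-,V_\theta)$ is empty, by part 1) of Lemma \ref{lem_model}. By (C1) and (C2),
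\begin{equation}\label{trivial}
\Inv(O^-_d,V)\text{ has trivial index if }\|V-V_{-\theta_c}\|_{C^1(\overline B_{R+1})}\le\eta.
\end{equation}
We fix $\theta_0<\theta_c$ so close to $\theta_c$ that $\theta_c-\theta_0\le\eta/2$ and
\begin{equation}\label{where}
\begin{aligned}
&E_1(-\theta_0)\in\operatorname{int}O_s^-,&&E_2(-\theta_0),\,E_3(-\theta_0)\in\operatorname{int}O_d^-,\\
&E_3(\theta_0)\in\operatorname{int}O_s^+,&&E_1(\theta_0),\,E_2(\theta_0)\in\operatorname{int}O_d^+.
\end{aligned}
\end{equation}
We then take $\delta$ so small that Lemma \ref{lem_morse} applies, $V^\delta_{\pm\theta_0}$ is $\eta$-close to $V_{\pm\theta_c}$, and \eqref{where} holds for the $E_i^\delta$.

\vskip0.2cm
\noindent{\it Step 2: Continuation of the Lax profiles.} Suppose that the conclusion of the proposition fails for this $\delta$. By Lemma \ref{lem_morse} and \eqref{order}, for all $|\theta|\le\theta_0$,
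\begin{equation}\label{only}
\text{every non-constant complete orbit in $\overline B_R$ goes from $E_1^\delta$ or $E^\delta_3$ to $E^\delta_2$.}
\end{equation}
Let $S_\theta$ be the union of $E_2^\delta(\theta)$, $E_3^\delta(\theta)$, and the orbits in $\overline B_R$ from $E^\delta_3(\theta)$ to $E_2^\delta(\theta)$.

Fix $\bar\theta\in[-\theta_0,\theta_0]$. We claim that the distance from $E_1^\delta(\bar\theta)$ to $S_\theta$ is at least $2\rho$, for some $\rho>0$ and all $\theta$ near $\bar\theta$. If not, there are $\theta_n\to\bar\theta$ and $X_n\in S_{\theta_n}$ with $X_n\to E^\delta_1(\bar\theta)$. The backward orbit of $X_n$ tends to $E_3^\delta(\theta_n)$. Hence it reaches the boundary of $B(E_1(\bar\theta),2r)$ for the first time at some point $X_n'$, after a time $T_n$. We have $T_n\to\infty$, because $X_n$ tends to an equilibrium of the limiting field. Let $X'$ be a limit point of $X_n'$. Its orbit under $V^\delta_{\bar\theta}$ is complete, non-constant and contained in $\overline B_R$. Its forward half stays in $\overline B(E_1(\bar\theta),2r)$, so it ends at $E_1^\delta(\bar\theta)$. This contradicts \eqref{only}, and proves the claim.

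Let $\cN=\overline B_R\setminus B(E_1^\delta(\bar\theta),\rho)$. For $\theta$ near $\bar\theta$, the removed ball contains $E_1^\delta(\theta)$. By \eqref{only}, Lemma \ref{lem_morse} and the claim,
\[
\Inv(\cN,V_\theta^\delta)=S_\theta\subset\operatorname{int}\cN.
\]
Thus $S_\theta$ has an index, which is locally constant in $\theta$ by (C1). Hence $S_{-\theta_0}$ and $S_{\theta_0}$ have the same index.

\vskip0.2cm
\noindent{\it Step 3: The two ends.} By \eqref{split}, \eqref{where} and \eqref{only}, we have $S_{-\theta_0}=\Inv(O_d^-,V^\delta_{-\theta_0})$. Its index is trivial by \eqref{trivial}. At $\theta=\theta_0$, the equilibria $E_3^\delta$ and $E_2^\delta$ lie in the disjoint balls $O_s^+$ and $O_d^+$. By \eqref{split}, no orbit in $\overline B_R$ connects them. So $S_{\theta_0}$ consists of two hyperbolic equilibria, and its index is not trivial. This contradicts Step 2.\qed

\section{Proof of Theorem \ref{thm_riem}}\label{sec_riem}

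\subsection{The weighted functional}
After a translation in $u$ and a Galilean change of variables, we may assume that $u_*=0$ and $f=g$. The inequality \eqref{lower} is invariant under the scaling $(t,x)\mapsto(t/\eps,x/\eps)$, so we take $\eps=1$ and write $u=u^\eps$. By \eqref{double}, there are $C_*,v_0>0$ such that
\begin{equation}\label{coer}
|v|\le C_*(1+g(v))\quad\text{for all }v\in\R,\qquad\min_{|v|\le2v_0}g(v)>0.
\end{equation}
We introduce the primitive
\[
H(t,x)=u_Lx-g(u_L)t+\int_{-\infty}^x\big(u(t,y)-u_L\big)\,dy,
\]
and define $\bar H$ in the same way from $\bar u$. Then
\begin{equation}\label{HL1}
\|H(t)-\bar H(t)\|_{L^\infty}\le\|u(t)-\bar u(t)\|_{L^1}.
\end{equation}
The entropy solution is given by the convex envelope of $g$ on $[u_L,u_R]$, which vanishes on $[u_1,u_2]$. So $\bar u\le u_1<0$ for $x<0$, $\bar u\ge u_2>0$ for $x>0$, and the flux at $x=0$ is zero. Hence $\bar H(t,0)=0$, and
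\begin{equation}\label{Hbar}
0\le\bar H(t,x)\le C|x|.
\end{equation}
On the other hand,
\begin{equation}\label{duH}
H(t)=\Gamma_t*H(0)-\int_0^t\Gamma_{t-\sigma}*g(u(\sigma))\,d\sigma.
\end{equation}
Indeed, the two sides have the same derivative in $x$ by Duhamel's formula for $u$, and both equal $u_Lx-g(u_L)t+o(1)$ as $x\to-\infty$.

For $\ell\ge1$ and a shift $X\in\R$, we define
\[
\cM(t,X)=(\varphi_\ell*H(t))(X),\qquad\cG(t,X)=(\varphi_\ell*g(u(t)))(X)\ge0.
\]
From \eqref{duH} we get $\partial_t\cM=-\cG-(\mathcal T\varphi_\ell)*u$. Therefore \eqref{k1} and \eqref{coer} yield
\begin{equation}\label{evol}
|\partial_t\cM+\cG|\le C\ell^{1-2\alpha}(1+\cG),\qquad|\partial_t\partial_X\cM|\le C\ell^{-1}(1+\cG),
\end{equation}
with $C$ independent of $\ell$ and of the solution.

\subsection{A lower bound on the flux term}

\begin{lemma}\label{lem_gain}
There exist $c_*,\ell_0>0$, depending only on $g$ and $\alpha$, such that the following holds. If $\ell\ge\ell_0$, $t+1\le T$ and $\partial_X\cM(t,X)=0$, then
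\[
\int_t^{t+1}\cG(\tau,X)\,d\tau\ge\frac{c_*}{\ell}.
\]
\end{lemma}

\begin{proof}
We write $\cG(\tau)=\cG(\tau,X)$, and we may assume that
\begin{equation}\label{small}
\int_t^{t+1}\ell\,\cG(\tau)\,d\tau\le1.
\end{equation}
We fix $\Lambda\ge1$ so large that $\eta=\int_{|x|>\Lambda}\varphi$ satisfies $v_0(1-\eta)-C_*\eta\ge v_0/2$. Let $Q=[X-\Lambda\ell,X+\Lambda\ell]$.

\vskip0.2cm
\noindent{\it Step 1: H\"older continuity on $Q$.} For $x\in Q$ and $y\in\R$ we have $|X-y|/\ell\le\Lambda+|x-y|$, and so $\varphi(x-y)\le C\ell\varphi_\ell(X-y)$. With \eqref{coer}, this gives
\begin{equation}\label{loc}
\big(\varphi*(|u|+g(u))\big)(\sigma,x)\le C\big(1+\ell\,\cG(\sigma)\big),\qquad x\in Q.
\end{equation}
By \eqref{small}, there is $t_0\in[t,t+\frac13]$ with $\ell\,\cG(t_0)\le3$. For $\tau\in[t+\frac23,t+1]$ we write
\[
u(\tau)=\Gamma_{\tau-t_0}*u(t_0)-\int_{t_0}^\tau\partial_x\Gamma_{\tau-\sigma}*g(u(\sigma))\,d\sigma.
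\]
By \eqref{k2}, \eqref{k3} and \eqref{loc}, for $x\in Q$ and $|y|\le1$,
\[
|u(\tau,x+y)-u(\tau,x)|\le C|y|^\gamma\Big(1+\int_t^\tau(\tau-\sigma)^{-b}\,\ell\,\cG(\sigma)\,d\sigma\Big).
\]
Since $b<1$, \eqref{small} shows that the integral in $\tau$ of the last factor is bounded. So there is a set $\Theta\subset[t+\frac23,t+1]$ of measure at least $1/6$ such that
\begin{equation}\label{holder}
|u(\tau,x+y)-u(\tau,x)|\le C|y|^\gamma,\qquad\tau\in\Theta,\quad x\in Q,\quad|y|\le1.
\end{equation}

\noindent{\it Step 2: The bound at a time $\tau\in\Theta$.} Suppose first that $|u(\tau,x_0)|\le v_0$ for some $x_0\in Q$. By \eqref{holder}, $|u(\tau)|\le2v_0$ on an interval of fixed length $c$ around $x_0$. On this interval $\varphi_\ell(X-\cdot)\ge c/\ell$. Then \eqref{coer} gives $\cG(\tau)\ge c/\ell$.

Otherwise $|u(\tau)|>v_0$ on $Q$, and $u(\tau)$ has a constant sign there by continuity. Using \eqref{coer} outside $Q$, we find
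\[
|\partial_X\cM(\tau,X)|=|(\varphi_\ell*u(\tau))(X)|\ge v_0(1-\eta)-C_*\eta-C_*\cG(\tau)\ge\frac{v_0}2-C_*\cG(\tau).
\]
But $\partial_X\cM(t,X)=0$, so \eqref{evol} and \eqref{small} give $|\partial_X\cM(\tau,X)|\le C/\ell\le v_0/4$ for $\ell$ large. Hence $\cG(\tau)\ge v_0/(4C_*)$.

In both cases $\cG(\tau)\ge c/\ell$. We conclude by integrating over $\Theta$.
\end{proof}

\subsection{Conclusion}
Since $u_L<0<u_R$, the function $\cM(t,\cdot)$ tends to $+\infty$ at both ends. It attains its minimum $\cM_*(t)$ at some point $X$, where Lemma \ref{lem_gain} applies. For $\ell$ large, \eqref{evol} gives
\[
\cM_*(t+1)\le\cM(t+1,X)\le\cM_*(t)-\frac{c_*}{2\ell}+C\ell^{1-2\alpha}.
\]
As $\alpha>1$, we can fix $\ell$ such that the last term is at most $c:=c_*/(4\ell)$. By \eqref{evol} again, $\cM_*$ increases by at most a constant on a time interval of length less than one. Therefore
\[
\cM_*(t)\le\cM_*(0)-ct+C,\qquad0\le t\le T.
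\]
Finally, \eqref{HL1} and \eqref{Hbar} give
\[
\cM_*(t)\ge-\|u(t)-\bar u(t)\|_{L^1},\qquad\cM_*(0)\le\cM(0,0)\le\|u(0)-\bar u(0)\|_{L^1}+C\ell.
\]
These three inequalities prove \eqref{lower}.\qed

\appendix
\section{Proof of Lemma \ref{lem_ex}}\label{app}

After a reflection we may assume that $a>0$. Near $u_*$, the upwind flux at an interface is then the value of $f$ at the left state. It coincides there with the Godunov flux.

\vskip0.2cm
\noindent{\bf The DG method.} The unknown $U_j$ belongs to the space $\mathbb P_k$ of polynomials of degree at most $k$ on $[0,1]$. For all $v\in\mathbb P_k$,
\[
h\frac{d}{dt}\int_0^1U_jv=\int_0^1f(U_j)v'-f(U_j(1))v(1)+f(U_{j-1}(1))v(0).
\]
Condition (S1) holds with the constant polynomial $1$ as $e$, the mean value as $\pi$, and $\Phi(U_0,U_1)=f(U_0(1))$. Condition (S2) holds because the scheme is linear in $f(U)$.

Let $K\in\mathbb P_k$ be defined by $\int_0^1Kv=v(0)$ for all $v\in\mathbb P_k$. An integration by parts gives
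\[
-\frac1a\Delta(\omega)v=M(\omega)v-e^{-\omega}v(1)K,\qquad M(\omega)v:=v'-\omega v+v(0)K.
\]
For $\omega\in i\R$ and a complex polynomial $v$,
\[
-\frac1a\operatorname{Re}\int_0^1(\Delta(\omega)v)\,\bar v=\frac12|v(0)-e^{-\omega}v(1)|^2.
\]
So $\Delta(\omega)v=0$ implies $v(0)=e^{-\omega}v(1)$, and then $v'=\omega v$. If $v\ne0$, this forces $\omega=0$ and $v$ constant.

It remains to find the order of the zero at the origin. This is the classical superconvergence of the DG method (see Lesaint-Raviart \cite{LeR}), and we give a short proof. If $M(0)v=0$, multiplying by $v$ gives $v(0)^2+v(1)^2=0$, and then $v'=0$ and $v=0$. Thus $M(\omega)$ is invertible for small $\omega$. Let $v_\omega=M(\omega)^{-1}K$, so that $v_\omega\to1$ as $\omega\to0$. Then
\[
\det\Delta(\omega)=(-a)^{k+1}\det M(\omega)\,\big(1-e^{-\omega}v_\omega(1)\big).
\]
With $d_\omega=1-v_\omega(0)$, we have $v_\omega'-\omega v_\omega=d_\omega K$. We integrate this equation against $e^{-\omega x}$, and we also solve it in $\mathbb P_k$. For $\omega\ne0$, this gives
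\begin{equation}\label{pade}
e^{-\omega}v_\omega(1)-1=d_\omega\Big(\int_0^1e^{-\omega x}K\,dx-1\Big),\qquad v_\omega=-d_\omega\sum_{i=0}^k\frac{K^{(i)}}{\omega^{i+1}}.
\end{equation}
We have $\int_0^1K=1$ and $\int_0^1x^iK=0$ for $1\le i\le k$. Hence
\[
0<\int_0^1xK^2=\frac{K^{(k)}}{k!}\int_0^1x^{k+1}K,
\]
and neither factor on the right vanishes. It follows that the parenthesis in \eqref{pade} has a zero of order exactly $k+1$. So does $d_\omega$, by the second identity in \eqref{pade} evaluated at $x=0$. Therefore $\det\Delta$ has a zero of order $2k+2$, and (S3) holds.

\vskip0.2cm
\noindent{\bf The WENO scheme.} Here $m=1$, and in finite volume form
\[
h\frac{du_j}{dt}=f(u_{j-1/2})-f(u_{j+1/2}),\qquad u_{j+1/2}=\sum_{i=0}^2w_i\,u^i_{j+1/2}.
\]
The $u^i_{j+1/2}$ are the three linear third order reconstructions on the substencils of $\{j-2,\dots,j+2\}$. The weights have sum one, and $w_i$ is proportional to $\bar w_i/(\epsilon_0+I_i)^2$. Here $\bar w_i$ are the linear weights, $\epsilon_0>0$ is fixed, and the smoothness indicators $I_i$ are nonnegative quadratic forms in the differences of the data \cite{JS2}.

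The scheme is smooth and satisfies (S1). Since $w_i-\bar w_i$ vanishes to second order at the constant state $u_*$,
\[
u_{j+1/2}=\frac{2u_{j-2}-13u_{j-1}+47u_j+27u_{j+1}-3u_{j+2}}{60}+O\Big(\max_{|i|\le2}|u_{j+i}-u_*|^3\Big).
\]
Together with $f''(u_*)=0$, this gives (S2) for $q=3$. Finally, $\Delta(\omega)=a(\omega-\Sigma(\omega))$, where
\[
\Sigma(\omega)=\frac{-2e^{-3\omega}+15e^{-2\omega}-60e^{-\omega}+20+30e^{\omega}-3e^{2\omega}}{60}.
\]
A direct computation gives $\Sigma(\omega)=\omega-\omega^6/60+O(\omega^7)$, and $\operatorname{Re}\Sigma(i\vartheta)=\frac{16}{15}\sin^6(\vartheta/2)$ for real $\vartheta$. So a zero $i\vartheta$ of $\Delta$ must have $\vartheta\in2\pi\mathbb Z$. At such a point $\Sigma$ vanishes, and hence $\vartheta=0$. This proves (S3) with $k=2$.\qed

\end{document}
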